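# The spectral problem for all star-shaped graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given finite sets $\Lambda_1,\dots,\Lambda_r\subset\mathbb R$ and a number $\gamma$, we determine when there are self-adjoint operators $A_i$ on a Hilbert space with $\operatorname{sp}A_i\subseteq\Lambda_i$ and $\sum A_i=\gamma I$. We also determine when the spectra can equal the $\Lambda_i$, and when such a tuple can be irreducible. The results hold for every star-shaped graph, all real parameters and Hilbert spaces of any dimension. Finite factors always suffice to realize the spectra. For rational data matrices suffice, and all three problems are decidable.

## 1. Introduction

### The problem

After translating the operators, write
$$\Lambda_i=\{\alpha_{i1}>\dots>\alpha_{im_i}>\alpha_{i,m_i+1}=0\}.$$
The case $\gamma\le0$ is trivial, so let $\gamma>0$. A *solution* is a tuple of self-adjoint operators on a nonzero Hilbert space with $\operatorname{sp}A_i\subseteq\Lambda_i$ and $\sum A_i=\gamma I$. It is *non-degenerate* if $\operatorname{sp}A_i=\Lambda_i$ for all $i$.

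The associated star quiver has centre $0=(i,0)$ and arrows $(i,j)\to(i,j-1)$ for $1\le j\le m_i$. The data form a vector $\alpha$ on its $n$ vertices, with $\alpha_0=\gamma$. Following Kruglyak, Popovych and Samoilenko [KPS], let
$$\Sigma\supseteq W\supseteq W_{\rm irr}$$
be the sets of $\alpha$ admitting a solution, a non-degenerate solution, and an irreducible non-degenerate solution.

### Previous results

- The main theorem of [KPS] determines $W_{\rm irr}$ for Dynkin graphs.
- Popovych [P] solved the problem for the four extended Dynkin stars; see also [AOS]. For Dynkin and extended Dynkin graphs, all irreducible solutions are finite-dimensional.
- Every other star, called *wild*, has infinite-dimensional irreducible solutions for some parameters (Ostrovskyi [O]).
- Kruglyak, Rabanovich and Samoilenko [KRS] determined $\Sigma$ on the line $\Lambda_i=\{0,1\}$. Rabanovich and Yusenko [RY] gave some sufficient and some necessary conditions for two-point spectra.
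- In a fixed finite dimension the problem is Horn's problem, which is governed by quiver stability [Ki, CG, WY]. Asai [A] described the closure of the set of weights admitting a nonzero finite-dimensional semistable module.

To my knowledge, none of $\Sigma,W,W_{\rm irr}$ was known for any wild star. We determine all three for every star.

### New results

**Theorem 1.** *There is no solution if and only if $\alpha=\sum_{k=1}^n c_k\dim T_k$, with all $c_k>0$, for some tilting module $T_1\oplus\dots\oplus T_n$ of the star quiver.*

Here the $T_k$ are pairwise non-isomorphic indecomposables with $\operatorname{Ext}^1(T_k,T_l)=0$ for all $k,l$.

To describe $W$ and $W_{\rm irr}$ we use a reduction procedure. Let $Q$ be any finite acyclic quiver with $n$ vertices and Euler form
$$\langle a,b\rangle=\sum_v a_vb_v-\sum_{v\to w}a_vb_w .$$
Modules are complex, and finite-dimensional unless stated otherwise. Let $\theta$ be a real linear functional on dimension vectors. We use four classes of modules:

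- $\mathcal T_\theta$ (resp. $\overline{\mathcal T}_\theta$): every nonzero quotient has $\theta>0$ (resp. $\theta\ge0$);
- $\mathcal F_\theta$ (resp. $\overline{\mathcal F}_\theta$): every nonzero submodule has $\theta<0$ (resp. $\theta\le0$).

The *semistable* modules are those in $\overline{\mathcal T}_\theta\cap\overline{\mathcal F}_\theta$. They form an abelian category whose simple objects are the *stable* modules.

A *test pair* $U=(U^+,U^-)$ is either $(X,\tau X)$ or $(0,I_v)$. Here $X$ is exceptional (indecomposable without self-extensions), $\tau$ is the Auslander–Reiten translate, and $I_v$ is an indecomposable injective. The category
$$U^\perp=\{M:\operatorname{Hom}(U^+,M)=0=\operatorname{Hom}(M,U^-)\}$$
is equivalent to the module category of an acyclic quiver with $n-1$ vertices. Call $U$ a *reducer* if
$$U^+\in\overline{\mathcal T}_\theta,\ U^-\in\mathcal F_\theta\qquad\text{or}\qquad U^+\in\mathcal T_\theta,\ U^-\in\overline{\mathcal F}_\theta .$$
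For fixed $U$, each alternative is a finite system of integer linear inequalities in $\theta$.

A *chain* is a sequence $\operatorname{rep}Q=\mathcal C_0\supset\dots\supset\mathcal C_k$ in which each $\mathcal C_{l+1}$ is $U^\perp$ for a reducer $U$ of $(\mathcal C_l,\theta)$. It is *complete* if $\mathcal C_k$ has no reducer. Since $k\le n$, complete chains exist.

Each step loses at most one stable module (Lemma 11). The *blocks* of a chain, at most $n$ in number, are:

- the categories $\operatorname{add}S$ for the lost stable modules $S$, with *block vector* $\dim S$;
- the connected components $\mathcal B$ of $\mathcal C_k$, whose *block vector* is the unique $b\in K_0(\mathcal B)_{\mathbb R}\subseteq\mathbb R^n$ with $\langle b,-\rangle=\theta$ on $\mathcal B$.

For a star, take $\theta=\langle\alpha,-\rangle$ and put
$$\ell_{ij}(d)=d_{i,j-1}-d_{ij}\qquad(1\le j\le m_i+1,\quad d_{i,m_i+1}=0).$$
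The *support* of a solution is $\{(i,j):\alpha_{ij}\in\operatorname{sp}A_i\}$.

**Theorem 2 (main theorem).** *For any star and any $\alpha$, choose a complete chain. Let $b_1,\dots,b_p$ be its block vectors, and put $E_k=\{(i,j):\ell_{ij}(b_k)>0\}$.*

*The support of every irreducible solution is contained in some $E_k$. Each $E_k$ is the support of an irreducible solution, and of a solution in a finite von Neumann factor. Consequently:*

1. *$\alpha\in\Sigma$ if and only if $p\ge1$;*
2. *$\alpha\in W$ if and only if the $E_k$ together contain all pairs $(i,j)$;*
3. *$\alpha\in W_{\rm irr}$ if and only if a single $E_k$ contains all pairs $(i,j)$.*

**Corollary 3.**

1. *For rational $\alpha$, membership in each of $\Sigma,W,W_{\rm irr}$ is witnessed by matrices, and is decidable.*
2. *Suppose that $\sum_i\alpha_{i1}\ge2\gamma$ and that each sequence $\gamma,\alpha_{i1},\dots,\alpha_{im_i},0$ is convex. Then $\alpha\in W_{\rm irr}$.*

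For example, part 2 applies to all data near $r=3$, $\gamma=1$, $\Lambda_i=\{0.7,\,0.42,\,0.18,\,0\}$. If the coordinates of $\alpha$ are linearly independent over $\mathbb Q$, taking traces shows that no matrix solution exists.

Theorem 2 follows from a result on all acyclic quivers. A *$\theta$-representation* is a Hilbert space $H=\bigoplus H_v$ with bounded operators $x_\rho:H_v\to H_w$, one for each arrow $\rho:v\to w$, such that
$$\mu(x):=\sum_\rho(x_\rho^*x_\rho-x_\rho x_\rho^*)=\sum_v\theta_v1_v .$$
Here $1_v$ is the projection onto $H_v$, and we abbreviate the right side to $\theta$. Irreducibility refers to the $*$-algebra generated by the $1_v$ and $x_\rho$. The $C^*$-algebras defined by this relation also appear in [HKKP].

A vector in $K_0(\mathcal B)_{\mathbb R}$ is *filling* if all its conjugates under the Weyl group of $\mathcal B$ have strictly positive coordinates in the basis of simple objects of $\mathcal B$.

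**Theorem 4.** *Let $Q$ be acyclic and $\theta$ real.*

1. *For any chain, every irreducible $\theta$-representation is a union of finite-dimensional submodules belonging to a single block.*
2. *For a complete chain, every block gives a $\theta$-representation generating a finite factor. Its dimension vector $(\operatorname{tr}1_v)_v$ is proportional to $\dim S$ for a block $\operatorname{add}S$, and is filling for a component $\mathcal B$. If $\theta$ is rational, the factor can be taken finite-dimensional.*

We do not classify solutions up to unitary equivalence. For irrational data, our criterion is a structural description and not an algorithm.

**Origins of the methods.** Reduction with both conditions strict is Asai's [A, §4]. The weight $\kappa$ in §4 is Schofield's [S1, §6]. The cone $\mathcal Z$ in §3 is a form of Kac's imaginary cone, and limits of canonical decompositions were studied by Paquette [Pa]. Section 7 uses the Kempf–Ness functional.

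## 2. Notation and quoted results

Put $(a,b)=\langle a,b\rangle+\langle b,a\rangle$, $q(a)=\langle a,a\rangle$ and $|a|=\sum|a_v|$. The simple roots are $\varepsilon_v$. The Weyl group $\mathsf W$ contains the reflections $s_\beta a=a-(a,\beta)\beta$ in the real roots $\beta$. The Coxeter transformation $\Phi\in\mathsf W$ satisfies $\langle a,b\rangle=-\langle b,\Phi a\rangle$.

For integer vectors, $\hom(a,b)$ and $\operatorname{ext}(a,b)$ are the generic dimensions of Hom and $\operatorname{Ext}^1$. Write $e\hookrightarrow d$ if a general (equivalently, every) module of dimension $d$ has a submodule of dimension $e$. Write $d\twoheadrightarrow f$ if $d-f\hookrightarrow d$. We call $e$ a *sub* and $f$ a *quotient* of $d$.

We use standard Auslander–Reiten theory and the following results.

**(K1)** A $\theta$-stable module has a Hermitian metric making it an irreducible $\theta$-representation ([Ki]; see [AG] for real weights).

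**(K2)** [S1] We have $e\hookrightarrow e+f$ if and only if $\operatorname{ext}(e,f)=0$. Also
$$\hom(a,b)=\max_{e\hookrightarrow b}\langle a,e\rangle=\max_{a\twoheadrightarrow f}\langle f,b\rangle,\qquad \operatorname{ext}(a,b)=\hom(a,b)-\langle a,b\rangle.\tag{1}$$
The generic rank $g$ of a homomorphism satisfies $a\twoheadrightarrow g\hookrightarrow b$ and $\operatorname{ext}(a,b)=-\langle a-g,b-g\rangle$.

A general module whose dimension is a Schur root $\beta$ is stable for $\langle\beta,-\rangle-\langle-,\beta\rangle$. If $\beta$ is imaginary, then $\hom(\beta,\beta)=0$.

**(K3)** [Ka, DW] The dimension vectors of indecomposables are the positive roots. A general module is a direct sum of modules whose dimensions are Schur roots, with vanishing ext between different summands. At most $n$ distinct roots occur in this *canonical decomposition*.

The group $\mathsf W$ permutes the positive imaginary roots. Each is conjugate to a root $\beta$ with $(\beta,\varepsilon_v)\le0$ for all $v$. An element $w\in\mathsf W$ makes only finitely many positive roots $\beta$ negative. These are real, and for each of them $ws_\beta$ is shorter than $w$.

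**(K4)** [GL, S2] Let $B$ be a finite-dimensional hereditary algebra and $U$ a test pair. Let $\pi:P^{-1}\to P^0$ be the minimal projective presentation of $X$, or the map $P_v\to0$, respectively. Thus $U^+=\operatorname{coker}\pi$ and $U^-=\ker\nu\pi$, where $\nu$ is the Nakayama functor.

There is a ring epimorphism $B\to B'$, with $B'$ finite-dimensional and hereditary and having one simple module fewer. The $B'$-modules of arbitrary dimension are exactly the $B$-modules $H$ for which $\operatorname{Hom}_B(\pi,H)$ is bijective. The finite-dimensional ones form $U^\perp$. Restriction preserves Hom and $\operatorname{Ext}^1$.

**(K5)** [A, Theorem 1.4] The weight $\langle\alpha,-\rangle$ lies outside the closure of the set of weights having a nonzero semistable module if and only if
$$\alpha=\sum_k c_k\dim T_k-\sum_{v\in V}c'_v\dim P_v,$$
where all coefficients are positive, $V$ is a set of vertices, and $\bigoplus T_k$ is a tilting module of $Q\setminus V$.

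## 3. Real dimension vectors

By (K2), the relation $\hookrightarrow$ is preserved under multiplication by positive integers. Extend it to $\mathbb R^n_{\ge0}$ by taking the closure of the set of positive multiples of integer pairs. Put
$$F_d(\eta)=\max_{e\hookrightarrow d}\eta(e),\qquad F_M(\eta)=\max_{N\subseteq M}\eta(N).$$

**Lemma 5.** *The following hold for nonnegative real vectors.*

(a) *If $e\hookrightarrow d$, then every $d'$ has a sub $e'$ with $|e-e'|\le C|d-d'|$. Here $C$ depends only on $Q$.*

(b) *Subs of subs are subs, and quotients of quotients are quotients.*

(c) *$F_d(\eta)$ is jointly continuous, and is homogeneous and subadditive in $d$. For integer $d$ it is the minimum of $F_M(\eta)$ over modules of dimension $d$, attained for general $M$.*

(d) *The functions $\hom$ and $\operatorname{ext}$ extend continuously so that (1) holds. They are homogeneous and subadditive in each variable. If $a\twoheadrightarrow f$ and $e\hookrightarrow b$, then $\hom(f,e)\le\hom(a,b)$.*

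(e) *If $e\hookrightarrow e+f$, then $\operatorname{ext}(e,f)=0$, and for all $c$,*
$$\hom(e,c)\le\hom(e+f,c)+\operatorname{ext}(f,c),$$
$$\hom(c,f)\le\hom(c,e+f)+\operatorname{ext}(c,e).$$

(f) *If $\hom(a,b)>0$, then $a\twoheadrightarrow g\hookrightarrow b$ for some $g\ne0$.*

*Proof.* (a) By iteration and limits, it suffices to treat integer vectors with $d'=d\pm\varepsilon_v$. Let $M'$ be general of dimension $d'$.

For the minus sign, add the simple module at $v$ to $M'$, take a submodule of dimension $e$, and intersect it with $M'$.

For the plus sign, write $M'_v=M_v\oplus\mathbb Cz$ and compress the arrows to obtain a module $M$ of dimension $d$. If $N\subseteq M$ has dimension $e$, then $N+\mathbb CQ\,z$ is a submodule of $M'$. So $C=\dim\mathbb CQ$ works.

(b) This is clear for integer vectors, and passes to limits by (a).

(c) Continuity follows from (a). The rest follows from $F_{M\oplus M'}=F_M+F_{M'}$ and limits.

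(d) Define $\hom(a,b)=F_b(\langle a,-\rangle)$. Formula (1) extends by homogeneity and continuity. It gives subadditivity and, with (b), monotonicity.

(e) For integer vectors, take a general block triangular module with submodule of dimension $e$ and quotient of dimension $f$. Up to isomorphism, all three modules are general. Apply the long exact Hom–Ext sequences, and then pass to limits.

(f) The generic rank formula in (K2) passes to limits. If $g=0$, it gives $\hom(a,b)=0$. ∎

By (c), the set
$$\mathcal D(\eta)=\{d\ge0:\eta(d)=F_d(\eta)=0\}$$
is a closed convex cone. It is pointed, so each of its elements is a finite sum of vectors on extreme rays.

Write $a\perp b$ if $\hom(a,b)=\operatorname{ext}(a,b)=0$. By (1),
$$a\perp b\iff b\in\mathcal D(\langle a,-\rangle)\iff a\in\mathcal D(-\langle-,b\rangle).\tag{2}$$

Put $R=\{a\ge0:\hom(a,a)=0\}$. Let $\mathcal Z$ be the set of finite sums of limits $\lim c_k\beta_k$, where $c_k\ge0$, the $\beta_k$ are positive roots, and either all $\beta_k$ are imaginary or $c_k\to0$.

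**Lemma 6.** *The cone $\mathcal Z$ is $\mathsf W$-invariant, and $(a,b)\le0$ for all $a,b\in\mathcal Z$.*

*Proof.* Let $u=\lim c_k\beta_k$ be as above. If $w\beta_k$ is negative infinitely often, these $\beta_k$ lie in a finite set of real roots, and so $u=0$. Otherwise $wu$ is a limit of the same kind. This proves invariance. In particular $wa\ge0$ for all $a\in\mathcal Z$.

For imaginary $\beta>0$, conjugating $\beta$ as in (K3) gives $(a,\beta)\le0$. For real $\beta>0$, the inequality $s_\beta a\ge0$ gives $(a,\beta)\le|a|$. Hence $(a,u)\le0$. ∎

**Lemma 7.** *For $a\ge0$, exactly one of the following holds:*

1. *there are a real Schur root $\beta$ and $c>0$ such that both $c\beta$ and $a-c\beta$ are subs of $a$;*
2. *$a\in R$.*

*Moreover $R\subseteq\mathcal Z$. Each extreme ray of $\mathcal D(\eta)$ is spanned by a real Schur root or by an element of $R$.*

*Proof.* In case 1 we have $\hom(a,a)\ge c^2$, so the cases are exclusive.

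Take rational vectors $a_k\to a$, with rescaled canonical decompositions $a_k=\sum_i c_{ki}\beta_{ki}$ into distinct roots. Pass to a subsequence on which the number of terms is constant, $c_{ki}$ converges, $c_{ki}\beta_{ki}\to u_i$, and each $\beta_{ki}$ is always real or always imaginary.

If $\lim c_{ki}>0$ for a real term, its root is bounded, hence constant on a subsequence. Then case 1 holds.

Otherwise all $u_i$ lie in $\mathcal Z$, and
$$\hom(a_k,a_k)\le\sum_{i<j}c_{ki}c_{kj}(\beta_{ki},\beta_{kj})+\sum_{\beta_{ki}\text{ real}}c_{ki}^2\longrightarrow\sum_{i<j}(u_i,u_j)\le0 .$$
So $a\in R\cap\mathcal Z$.

Finally, let $a\in\mathcal D(\eta)$ be in case 1. Both subs have $\eta\le0$, hence $\eta=0$, and both lie in $\mathcal D(\eta)$ by Lemma 5(b). If $a$ is extreme, it is therefore proportional to $\beta$. ∎

A *descent* from $c\in\mathcal Z$ is a maximal sequence of simple reflections, each applied at a vertex $v$ where the current vector has positive product $(\,\cdot\,,\varepsilon_v)$. The vectors decrease coordinatewise, so they have a limit $c_\infty\ge0$.

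**Lemma 8.** *Let $Q$ be connected. Let $a,b\in\mathcal Z$ be nonzero, with $(a,b)=0$ and $c=a+b$ filling. Then $a$ and $b$ are filling. For any descent, $c_\infty$ lies in the radical of $(\ ,\ )$. In particular $q(c)=0$.*

*Proof.* Apply the reflections of a descent to $a$ and $b$ as well. At every stage, Lemma 6 gives
$$(a,\varepsilon_v)(b,\varepsilon_v)=-(s_{\varepsilon_v}a,b)\ge0.\tag{3}$$
So $a$ and $b$ also decrease weakly. The hypotheses are $\mathsf W$-invariant. For the first claim it therefore suffices to show that $a$ and $b$ have no zero coordinate.

*Finite descent.* At the end, (3) gives $(a,\varepsilon_v)\le0$ and $(b,\varepsilon_v)\le0$ for all $v$. Since $(a,b)=0$, we have $(a,\varepsilon_v)=0$ whenever $b_v>0$.

A vertex outside the support of $a$ but adjacent to it would have $(a,\varepsilon_v)<0$ and $b_v=c_v>0$. So $a$ has no zero coordinate, and likewise $b$. It follows that both lie in the radical.

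*Infinite descent.* Let $J$ be a connected component of the set of vertices used infinitely often. The coordinates of $c$ at the neighbours of $J$ are eventually constant and positive. The graph $J$ is not Dynkin, since otherwise its coordinates would take only finitely many values.

By Perron–Frobenius there is $z\ge0$ with support $J$ and $(z,\varepsilon_v)\le0$ for all $v$. The inequality is strict at the neighbours of $J$. The step sizes tend to zero, so $(c_\infty,\varepsilon_v)=0$ for $v\in J$. Thus
$$0=(z,c_\infty)=\sum_v(c_\infty)_v(z,\varepsilon_v).$$
Hence $J$ has no neighbours. So $J=Q$ and $c_\infty$ lies in the radical.

If $a$ had a zero coordinate, its zero set would stabilize to a nonempty proper subset. Some vertex in this subset would have $(a,\varepsilon_v)<0$ from then on. By (3) that vertex would never be used again, a contradiction. The same applies to $b$. ∎

## 4. Weights without reducers

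In this section $Q$ is connected and $\theta=\langle\alpha,-\rangle$ has no reducer.

**Lemma 9.**

(a) *All coordinates of $\alpha$ are positive.*

(b) *Let $\beta\in\mathbb N^n$. If $\operatorname{ext}(\beta,\alpha)=0$, then $\langle\alpha,\beta\rangle\le0$. If $\operatorname{ext}(\alpha,\beta)=0$, then $\langle\beta,\alpha\rangle\le0$.*

(c) *The vector $\alpha$ lies in $R$ and is filling.*

(d) *If $e\perp\alpha$ or $\alpha\perp e$, then $(e,\alpha)\le0$.*

*Proof.* (a) Suppose $\alpha_v=\theta(I_v)\le0$. Take a smallest nonzero quotient $I$ of $I_v$ with $\theta(I)\le0$. It is an indecomposable injective in $\overline{\mathcal F}_\theta$. So $(0,I)$ is a reducer, a contradiction.

(b) We first claim that if $X$ is indecomposable and $0\ne N\subseteq\tau X$, then
$$\theta(N)\le-\langle X',\alpha\rangle\quad\text{for some }0\ne X'\subseteq X.\tag{4}$$
Indeed, $N$ has no injective summand. So the inclusion is $\tau\phi$ for a nonzero map $\phi:Y\to X$, where $Y=\tau^{-1}N$. Since $\tau$ is left exact, $\ker\phi$ is projective. By (a),
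$$\theta(N)=-\langle Y,\alpha\rangle\le-\langle\operatorname{im}\phi,\alpha\rangle .$$

Now let $M$ be general of dimension $\beta$. Suppose $\operatorname{ext}(\beta,\alpha)=0$ and $\theta(\beta)>0$. Take a smallest submodule $X\subseteq M$ with $\theta(X)>0$. It is indecomposable and lies in $\mathcal T_\theta$. By (1), all its submodules satisfy $\langle X',\alpha\rangle\ge0$. So $\tau X\in\overline{\mathcal F}_\theta$ by (4).

Suppose instead that $\operatorname{ext}(\alpha,\beta)=0$ and $\langle\beta,\alpha\rangle>0$. Take a smallest quotient $X$ of $M$ with $\langle X,\alpha\rangle>0$. It is indecomposable, and lies in $\overline{\mathcal T}_\theta$ by (1). Its nonzero submodules satisfy $\langle X',\alpha\rangle>0$, so $\tau X\in\mathcal F_\theta$.

In both cases $\operatorname{Hom}(X,\tau X)=0$. Thus $X$ is exceptional and gives a reducer, a contradiction.

(c) Case 1 of Lemma 7 would give $\operatorname{ext}(\beta,\alpha)=0$ and $\langle\alpha,\beta\rangle\ge c$, contradicting (b). So $\alpha\in R\subseteq\mathcal Z$.

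Suppose $\alpha$ is not filling. Choose a shortest $w$ with $(w\alpha)_v=0$ for some $v$. By (a), there are positive rational vectors $\alpha_k\to\alpha$ with $(w\alpha_k)_v<0$.

The rescaled canonical decomposition of $\alpha_k$ contains a root $\beta$ with $w\beta<0$. By (K3), this root is real and is constant on a subsequence. In the limit, $\operatorname{ext}(\beta,\alpha)=\operatorname{ext}(\alpha,\beta)=0$. Now (b) forces $(\alpha,\beta)=0$. Hence $ws_\beta\alpha=w\alpha$, although $ws_\beta$ is shorter than $w$. This is a contradiction.

(d) By (2), we may assume that $e$ spans an extreme ray of the relevant cone. By Lemma 7, either (b) or Lemma 6 applies. ∎

**Proposition 10.** *There is a filling vector $d\in\mathcal D(\theta)$ with one of the following properties:*

- **(I)** *$d\in\mathcal D(\eta)$ for every $\eta$ near $\theta$ with $\eta(d)=0$;*
- **(II)** *$d$ spans an extreme ray of $\mathcal D(\theta)$.*

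*If $\theta$ is rational, we can arrange (I) with $d$ rational.*

*Proof.* Since $\alpha\in R$, we have $q(\alpha)\le0$.

**Case $q(\alpha)=0$.** By Lemma 8 with $a=b=\alpha/2$, a descent has its limit $\alpha_\infty$ in the radical.

Suppose $\alpha_\infty\ne0$. This always holds for rational $\alpha$, whose descents are finite. Then $Q$ is extended Dynkin and $\alpha$ is a positive multiple of the null root $\delta$. By (K2), a general module of dimension $\delta$ is $\theta$-stable. So $d=\delta$ satisfies (I).

Suppose $\alpha_\infty=0$. Since $\alpha\perp\alpha$, we can write $\alpha=\sum e_i$ with each $e_i$ extreme in $\mathcal D(\theta)$. Lemma 9(d) and $q(\alpha)=0$ give $(e_i,\alpha)=0$ for all $i$.

Assume that every $e_i$ has the form $c_i\beta_i$ for a real root $\beta_i$. A positive root orthogonal to $\alpha$ stays positive during the descent, because it never equals the simple root being used. This gives $|\alpha_\infty|\ge\sum c_i>0$, a contradiction.

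So some $e_i$ lies in $R$. It is filling by Lemma 8, applied to $e_i$ and $\alpha$, and it satisfies (II).

**Case $q(\alpha)<0$.** Lemma 8 gives two facts:

- (i) no nonzero $e\in R$ satisfies $(e,\alpha)=0$;
- (ii) $\alpha$ is not a sum $e+f$ of nonzero elements of $R$ with $(e,f)=0$.

Put
$$d=\alpha+\Phi\alpha,\qquad\kappa=-\langle-,d\rangle=\langle\alpha,-\rangle-\langle-,\alpha\rangle .$$
Then $d$ is filling and $\kappa(\alpha)=0$. By (2), property (I) says that every $\alpha'$ near $\alpha$ with $\kappa(\alpha')=0$ belongs to $\mathcal D(\kappa)$.

Suppose this fails along a sequence $\alpha_k\to\alpha$. Among the subs of $\alpha_k$ maximizing $\kappa$, choose $e_k$ of least or of greatest norm. Put $f_k=\alpha_k-e_k$. Both vectors are nonzero, because $\kappa(e_k)>0$.

By Lemma 5(b), quotients of $e_k$ have $\kappa\ge0$ and subs of $f_k$ have $\kappa\le0$. For the least choice, the first inequality is strict on nonzero quotients. For the greatest choice, the second is strict on nonzero subs. Either way, Lemma 5(e) and (f) give $e_k\perp f_k$.

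Let $(e,f)$ be a limit point of $(e_k,f_k)$. Then $e\hookrightarrow\alpha$ and $e\perp f$, so
$$0\le\kappa(e)=\langle f,e\rangle\le\hom(f,e)\le\hom(\alpha,\alpha)=0 .$$
Thus $\operatorname{ext}(f,e)=0$ and $(e,f)=0$. By Lemma 5(d) and (e),
$$\hom(e,e)\le\hom(\alpha,e)+\operatorname{ext}(f,e)=0,$$
and similarly $\hom(f,f)=0$. By (ii), $e=0$ or $f=0$. On a subsequence, therefore, either the least choice has $e_k\to0$, or the greatest choice has $f_k\to0$.

In the first situation, let $\hat e$ be a limit point of $e_k/|e_k|$. Then $\hat e\perp\alpha$. By Lemma 5(a), all quotients of $\hat e$ have $\kappa\ge0$. By Lemma 9(d), $\kappa(\hat e)=(\hat e,\alpha)\le0$. So this number is zero, and all subs of $\hat e$ have $\kappa\le0$. Lemma 5(f) now gives $\hom(e_k,\hat e)=0$. In the limit $\hat e\in R$, contradicting (i).

In the second situation, let $\hat f$ be a limit point of $f_k/|f_k|$. Then $\alpha\perp\hat f$, all subs of $\hat f$ have $\kappa\le0$, and $\kappa(\hat f)=-(\hat f,\alpha)\ge0$. So this number is zero, and all quotients of $\hat f$ have $\kappa\ge0$. Hence $\hom(\hat f,f_k)=0$ and $\hat f\in R$, again contradicting (i). ∎

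## 5. One reduction step

**Lemma 11.** *Let $U$ be a reducer for $\theta$ in $\mathcal C$, and put $\mathcal C'=U^\perp$.*

(a) *For all $\eta$ in a neighbourhood of $\theta$ and all $M\in\mathcal C'$, the number $F_M(\eta)$ is the same in both categories. So is $\theta$-stability of $M$.*

(b) *Up to isomorphism, at most one $\theta$-stable module of $\mathcal C$ lies outside $\mathcal C'$.*

(c) *For $\eta$ near $\theta$ we have $\mathcal D_{\mathcal C'}(\eta)\subseteq\mathcal D_{\mathcal C}(\eta)$. The cone $\mathcal D_{\mathcal C'}(\theta)$ is a face of $\mathcal D_{\mathcal C}(\theta)$.*

*Proof.* Vector space duality exchanges the two kinds of reducers. So assume $U^-\in\mathcal F_\theta$. Then $U^-\in\mathcal F_\eta$ for all $\eta$ near $\theta$.

(a) Every submodule $N\subseteq M$ in $\overline{\mathcal T}_\eta$ satisfies $\operatorname{Hom}(U^+,N)=0=\operatorname{Hom}(N,U^-)$, and so lies in $\mathcal C'$. Such submodules compute $F_M(\eta)$ and detect failure of stability.

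(b) A stable module has no nonzero map to $U^-$. So we may assume that $X=U^+$ is nonzero. Let $T$ be its largest submodule in $\mathcal T_\theta$. Then $X/T$ is semistable.

By the Auslander–Reiten formula, $\operatorname{Ext}^1(X,-)$ vanishes on $\overline{\mathcal T}_\theta$. Hence $\operatorname{Hom}(X,-)$ is exact on semistable modules, and
$$\dim\operatorname{Hom}(X,X/T)\le\dim\operatorname{End}X=1 .$$
Every stable $S$ with $\operatorname{Hom}(X,S)\ne0$ is a quotient of $X/T$. Additivity over the stable composition factors of $X/T$ shows that there is at most one such $S$.

(c) Put $u^\pm=\dim U^\pm$. The real cone generated by the dimension vectors of $\mathcal C'$ is
$$\{d\ge0:\hom(u^+,d)=\hom(d,u^-)=0\}.\tag{5}$$
Indeed, both cones are rational polyhedral and have the same rational points. Membership in $\mathcal C'$ is an open condition on modules. So by (a), the functions $F_d(\eta)$ of the two categories agree on this cone. This proves the inclusion.

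The function $L(d)=\hom(u^+,d)-\hom(d,u^-)$ is linear, since it equals $\langle X,d\rangle$ or $-d_v$. Nonzero subs of $u^-$ have $\theta<0$, because $F_{u^-}$ vanishes near $\theta$. By Lemma 5(f), $\hom(d,u^-)=0$ on $\mathcal D_{\mathcal C}(\theta)$. Thus $L\ge0$ on this cone, and its zero set there is $\mathcal D_{\mathcal C'}(\theta)$. ∎

## 6. Hilbert space representations

Let $x$ be any representation of $Q$ by bounded operators. If $p$ is the projection onto a finite-dimensional submodule, then
$$\operatorname{Tr}(p\,\mu(x))=-\sum_\rho\|px_\rho(1-p)\|_{HS}^2.\tag{6}$$
So a finite-dimensional submodule of a $\theta$-representation has $\theta\le0$, with equality only if it is reducing. Dually, a finite-dimensional quotient by a closed submodule has $\theta\ge0$, with equality only if that submodule is reducing.

The Hilbert space ultrapower $H^\omega$ of a $\theta$-representation is again a $\theta$-representation.

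Suppose that $H$ is a module over a finite-dimensional algebra $B$, extending its $\mathbb CQ$-action through a ring epimorphism $\mathbb CQ\to B$. Evaluation at $1$ is then a continuous bijection $\operatorname{Hom}_{\mathbb CQ}(B,H)\to H$. By the open mapping theorem, $B$ acts by bounded operators. So $B$ also acts on $H^\omega$.

**Lemma 12.** *In this situation, let $B$ be hereditary and $H$ a $\theta$-representation. Let $U$ be a reducer over $B$ with presentation $\pi$, and put $D=\operatorname{Hom}_B(\pi,H)$. Then $D$ is bijective in each of these cases:*

1. *$H$ is irreducible and infinite-dimensional;*
2. *$U^+\in\mathcal T_\theta$ and $U^-\in\mathcal F_\theta$.*

*Proof.* For an idempotent $e\in B$, the space $\operatorname{Hom}_B(Be,H)=eH$ is a Hilbert space. Its continuous dual is naturally the space of continuous $B$-maps $H\to\nu(Be)$. Therefore $\ker D=\operatorname{Hom}_B(U^+,H)$, and the kernel of the transpose of $D$ is the space of continuous $B$-maps $H\to U^-$.

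The image of a nonzero map $U^+\to H$ has $\theta\ge0$, as a quotient of $U^+$. By (6), it has $\theta=0$ and is a finite-dimensional reducing subspace. This is impossible in case 1, and also whenever $U^+\in\mathcal T_\theta$. When $U^+\in\mathcal T_\theta$, the argument applies to $H^\omega$ too, so $D$ is bounded below.

Dually, $D^*$ is injective in case 1, and is bounded below whenever $U^-\in\mathcal F_\theta$.

In either case, $D$ and $D^*$ are both injective and one of them is bounded below. Hence $D$ is bijective. ∎

**Proof of Theorem 4(1).** A finite-dimensional irreducible representation is stable by (6). So it is either lost along the chain or is an indecomposable object of $\mathcal C_k$.

Let $H$ be irreducible and infinite-dimensional. Apply Lemma 12 and (K4) at each step. This shows that $H$ is a module over the algebra $B$ of $\mathcal C_k$.

Let $T\ne0$ be the action of a central idempotent of $B$. We claim that $\|T\|=1$. Then $T$ is an orthogonal projection commuting with the representation, so $T=1$. This places $H$ over a single connected factor of $B$, as required.

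To prove the claim, work in $H^\omega$. Put $V=T/\|T\|$ and $K=\ker(1-V^*V)$. The space $K$ is nonzero and graded. For $\xi\in K_v$, put $\xi'=V\xi$, so that $V^*\xi'=\xi$. Since $V$ commutes with each $x_\rho$,
$$\|x_\rho\xi'\|=\|Vx_\rho\xi\|\le\|x_\rho\xi\|,\qquad\|x_\rho^*\xi\|=\|V^*x_\rho^*\xi'\|\le\|x_\rho^*\xi'\| .$$
The quadratic form of $\mu(x)$ takes the same value $\theta_v\|\xi\|^2$ at $\xi$ and at $\xi'$. So all these inequalities are equalities. They show that $x_\rho\xi$ and $x_\rho^*\xi$ lie in $K$.

The projection onto $K$ is therefore $\mathbb CQ$-linear, hence $B$-linear. Thus $T$ restricts to an injective idempotent on $K$, which must be the identity. Since $V$ is isometric on $K$, we get $\|T\|=1$. ∎

## 7. Representations in finite factors

A *tracial representation* consists of a von Neumann algebra with a faithful normal tracial state, a partition of unity by projections $1_v$, and elements $x_\rho=1_wx_\rho1_v$ for the arrows $\rho:v\to w$. An element is *graded* if it commutes with all $1_v$. For a graded projection $p$, put $\dim p=(\operatorname{tr}p1_v)_v$.

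Fix $d\ge0$ with $|d|=1$, and integer vectors $d_k$ with $d_k/|d_k|\to d$. Let $\mathcal M_0$ be the tracial ultraproduct of the matrix algebras on graded spaces of dimension $d_k$.

**Lemma 13.** *If $d\in\mathcal D(\eta)$, then $\mathcal M_0$ contains an $\eta$-representation $x$. Every graded projection $p\in\mathcal M_0$ commuting with $x$ has $\dim p\in\mathcal D(\eta)$.*

*Proof.* Take a general module of dimension $d_k$. Refine its Harder–Narasimhan filtration for the slope $\eta(\cdot)/|\cdot|$ to a filtration with slope-stable factors $G_j$. Their slopes $t_j$ weakly decrease and satisfy $|t_j|\le\|\eta\|_\infty$.

By (K1), $G_j$ has a metric with $\mu=\eta-t_j$. Let $x_k$ be the orthogonal sum of the $G_j$. Induction from the sources of $Q$ bounds the operator norms of $x_k$ independently of $k$. The factors of positive slope come from a submodule, so
$$\operatorname{Tr}|\mu(x_k)-\eta|=\sum_j|\eta(G_j)|\le2F_{d_k}(\eta)-\eta(d_k)=o(|d_k|).$$
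Thus $x=(x_k)$ is an $\eta$-representation.

Lift $p$ to graded projections $p_k$. The compressions $y_k=p_kx_kp_k$ satisfy $\operatorname{Tr}|\mu(y_k)-\eta p_k|=o(|d_k|)$. By (6), $F_{y_k}(\eta)=o(|d_k|)$. Also $\eta(\dim p)=0$, by taking traces. Now apply Lemma 5(c). ∎

**Lemma 14.** *If $d$ has property (I), there is a tracial $\theta$-representation of dimension $d$ such that every graded projection commuting with it has dimension proportional to $d$.*

*Proof.* For graded invertible $g$, put $\lambda(g)=(\operatorname{tr}1_v\log g^*g)_v$. This is additive under products, by multiplicativity of the Fuglede–Kadison determinant [FK]. Put
$$\Psi_\eta(y,g)=\sum_\rho\|gy_\rho g^{-1}\|_2^2+\eta(\lambda(g)).$$
Call $y$ *$\eta$-good* if $\Psi_\eta(y,g)\ge0$ for all $g$.

**Step 1: three properties of good tuples.**

First, an $\eta$-representation is $\eta$-good. To see this, put $\xi=\log g^*g$. The inequality $e^{\operatorname{ad}\xi}\ge1+\operatorname{ad}\xi$ on $L^2$ gives
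$$\sum_\rho\|gy_\rho g^{-1}\|_2^2\ge\sum_\rho\|y_\rho\|_2^2-\operatorname{tr}(\xi\mu(y)),$$
and the last trace equals $\eta(\lambda(g))$.

Second, being $\eta$-good is a closed condition in the $2$-norm.

Third, suppose $y$ is block lower triangular for a finite partition of unity by graded projections. If its diagonal part $y^0$ is $\eta$-good, then so is $y$. Indeed, Cholesky factorization gives $g^*g=h^*h$, with $h$ and $h^{-1}$ graded and lower triangular. Unipotent elements have determinant one, so $\lambda(h)=\lambda(h^0)$. Hence
$$\Psi_\eta(y,g)=\Psi_\eta(y,h)\ge\Psi_\eta(y^0,h^0)\ge0.$$

**Step 2: one tuple that is good for several weights.**

By (I), choose $\eta_1,\dots,\eta_N$ with $d\in\mathcal D(\eta_i)$, whose convex hull is a neighbourhood of $\theta$ in $\{\eta:\eta(d)=0\}$. Lemma 13 gives an $\eta_i$-representation $x^{(i)}$ in $\mathcal M_0$ for each $i$.

Let $\mathcal N$ be the tracial ultraproduct of the algebras $M_{k!}(\mathbb C)$, and let $u\in\mathcal N$ be given by the cyclic shifts. For each $m$, the unitary $u$ cyclically permutes $m$ projections $q_0,\dots,q_{m-1}$ with sum $1$. The element $u(1-q_{m-1})$ is strictly lower triangular for this partition, and is at $2$-distance $m^{-1/2}$ from $u$.

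In $\mathcal M=\mathcal N^{\bar\otimes N}\bar\otimes\mathcal M_0$, let $u_i$ be the copy of $u$ in the $i$-th factor. Put
$$y=\sum_iu_i\otimes x^{(i)}.$$
Fix $i$, and replace every $u_j$ with $j\ne i$ by its triangular approximation. Order the tensor products of the corresponding projections by the sum of their indices. The resulting tuple is lower triangular. Its diagonal part is $u_i\otimes x^{(i)}$, which is an $\eta_i$-representation. Letting $m\to\infty$, Step 1 shows that $y$ is $\eta_i$-good.

This holds for every $i$. Hence, for some $c>0$ and all $g$,
$$\Psi_\theta(y,g)\ge\max_i(\theta-\eta_i)(\lambda(g))\ge c\operatorname{dist}(\lambda(g),\mathbb Rd).\tag{7}$$

**Step 3: minimization.**

Take a minimizing sequence $g_k$ for $\Psi_\theta(y,\cdot)$, and put $x_k=g_kyg_k^{-1}$. By (7) and $\theta(d)=0$, the norms $\|x_k\|_2$ are bounded.

Let $\xi$ be graded and self-adjoint, with $\|\xi\|\le1$. The function $t\mapsto\Psi_\theta(y,e^{t\xi/2}g_k)$ has derivative $\operatorname{tr}\xi(\theta-\mu(x_k))$ at zero. Its second derivative is at most $4e^2\|x_k\|_2^2$ on $[-1,1]$. Since the sequence is minimizing, it follows that
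$$\|\mu(x_k)-\theta\|_1\to0.$$

We now find tuples $x'_k$, uniformly bounded in operator norm, with $\|x_k-x_k'\|_2\to0$. Proceed from the sources of $Q$, and suppose the arrows into $v$ have been treated.

Let $Y_k$ be the sum of $x_{k,\rho}^*x_{k,\rho}$ over the arrows out of $v$. Then $Y_k\le C+r_k$, with $C>0$ constant and $\|r_k\|_1\to0$. The spectral projection $z_k$ of $Y_k$ for $(2C,\infty)$ satisfies
$$\operatorname{tr}(Y_kz_k)\le\tfrac12\operatorname{tr}(Y_kz_k)+o(1).$$
So $\operatorname{tr}(Y_kz_k)\to0$, and we may take $x'_{k,\rho}=x_{k,\rho}(1-z_k)$ for these arrows.

The sequence $x=(x'_k)$ is a $\theta$-representation of dimension $d$ in the tracial ultrapower $\mathcal M^\omega$.

**Step 4: commuting projections.**

Let $p=(p_k)$ be a graded projection commuting with $x$. Taking traces gives $\theta(\dim p)=0$. So for every fixed $t$,
$$\lim_\omega\Psi_\theta(y,e^{tp_k}g_k)=\lim_\omega\Psi_\theta(y,g_k).$$
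On the other hand,
$$\lambda(e^{tp_k}g_k)=\lambda(g_k)+2t\dim p_k.$$
By (7), the distance from $t\dim p$ to $\mathbb Rd$ is bounded independently of $t$. Hence $\dim p\in\mathbb Rd$. ∎

**Proof of Theorem 4(2).** For a lost stable module, apply Lemma 11(a) and (K1).

For a component of $\mathcal C_k$, Proposition 10 supplies a filling vector $d$ with property (I) or (II). The cones $\mathcal D_{\mathcal C_k}(\eta)$ are the direct sums of the cones of the components. By Lemma 11(c), $d$ therefore has the same property in $\operatorname{rep}Q$. Normalize it so that $|d|=1$.

Use Lemma 14 in case (I), and Lemma 13 in case (II). In both cases we obtain a tracial $\theta$-representation such that every central projection $p$ of the von Neumann algebra it generates has $\dim p=\operatorname{tr}(p)\,d$. This algebra has separable predual. Almost every fibre of its central decomposition is a finite factor generated by a $\theta$-representation of dimension $d$.

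If $\theta$ is rational, take $d$ rational with property (I), and rescale it to an integer vector. A general module of dimension $d$ is $\eta$-semistable for all $\eta$ near $\theta$ with $\eta(d)=0$. Any $\theta$-stable submodule therefore has dimension proportional to $d$. Apply (K1) to such a submodule. ∎

## 8. Stars

For the star quiver, $\theta=\langle\alpha,-\rangle$ has coordinates
$$\theta_{ij}=\alpha_{ij}-\alpha_{i,j+1}>0,\qquad\theta_0=\gamma-\sum_i\alpha_{i1}.$$
We recall the correspondence between solutions and $\theta$-representations; compare [CG, KPS].

Given a solution on $H_0$, let $H_{ij}$ be the spectral subspace of $A_i$ for the eigenvalues below $\alpha_{ij}$. Let $x_{ij}:H_{ij}\to H_{i,j-1}$ act as $(\alpha_{ij}-A_i)^{1/2}$. Then $\mu(x)=\theta$.

Conversely, in a $\theta$-representation we have $x_{ij}^*x_{ij}\ge\theta_{ij}>0$. Polar decomposition identifies $H_{ij}$ with a closed subspace of $H_{i,j-1}$. Let $P_{ij}$ be the resulting projections in $H_0$. The relations along an arm give $x_{i1}x_{i1}^*=\sum_j\theta_{ij}P_{ij}$. The relation at the centre then says that the operators $A_i=\alpha_{i1}-x_{i1}x_{i1}^*$ form a solution.

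These constructions are mutually inverse up to unitary equivalence, and they preserve irreducibility. The eigenspace for $\alpha_{ij}$ is isomorphic to $\operatorname{coker}x_{ij}$, where $H_{i,m_i+1}=0$. In a tracial representation of dimension $d$, its projection has trace $\ell_{ij}(d)$.

**Proof of Theorem 1.** Suppose $\alpha=\sum c_k\dim T_k$ as stated, and put $T=\bigoplus T_k$.

A nonzero quotient $N$ of $T_k$ has $\operatorname{Ext}^1(T,N)=0$ and $\operatorname{Hom}(T,N)\ne0$. So $T_k\in\mathcal T_\theta$. Dually, $\tau T_k\in\mathcal F_\theta$. By Lemma 12, every $\theta$-representation satisfies
$$\operatorname{Hom}(T,H)=\operatorname{Ext}^1(T,H)=0.$$
Since $T$ is tilting, there is an exact sequence $0\to\mathbb CQ\to T'\to T''\to0$ with $T',T''\in\operatorname{add}T$. Applying $\operatorname{Hom}(-,H)$ gives $H=0$.

Conversely, suppose $\alpha$ has no such expression. All its coordinates are positive, so the set $V$ in (K5) would have to be empty. Thus $\theta$ is a limit of weights $\eta$ with $\mathcal D(\eta)\ne0$. By compactness and Lemma 5(c), $\mathcal D(\theta)\ne0$. Lemma 13 gives a solution. ∎

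**Lemma 15.** *Let $\mathcal B$ be a block of any chain for a star.*

1. *If $\ell_{ij}$ vanishes on $K_0(\mathcal B)$, then $\alpha_{ij}$ is not an eigenvalue in any $\theta$-representation that is a union of modules of $\mathcal B$.*
2. *Otherwise $\ell_{ij}$ is positive on $\dim S$ when $\mathcal B=\operatorname{add}S$, and on every filling vector when $\mathcal B$ is a component.*

*Proof.* Restrict a module to one arm, including the centre, and decompose it into interval modules. An interval missing the centre is a direct summand of the original module. So an indecomposable module either has all its arrows injective, or is one of finitely many interval modules. In particular, each of its arrows is injective or surjective.

If $\ell_{ij}=0$ on $K_0(\mathcal B)$, then $x_{ij}$ is bijective on all modules of $\mathcal B$, and hence on their unions. This proves part 1.

Part 2 is clear for a stable $S$, since $\ell_{ij}(\dim S)$ is a multiplicity.

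For a component, the first paragraph and (K3) show that $\ell_{ij}$ is negative on only finitely many positive roots of $\mathcal B$. If it is negative on a simple root, composing with that reflection lowers this number by one. So for some $w$ in the Weyl group of $\mathcal B$, the nonzero functional $\ell_{ij}\circ w$ is nonnegative on all simple roots. For filling $d$ we get
$$\ell_{ij}(d)=(\ell_{ij}\circ w)(w^{-1}d)>0.\qquad∎$$

**Proof of Theorem 2.** The block vector of a component is filling, by Lemma 9(c). So by Lemma 15, $E_k$ is the set of $(i,j)$ for which $\ell_{ij}$ does not vanish on the $k$-th block.

Theorem 4(1) and Lemma 15 show that the support of any irreducible solution lies in some $E_k$.

Theorem 4(2) and Lemma 15 give a $\theta$-representation with support exactly $E_k$ that generates a finite factor $\mathcal M$. The corresponding solution lies in the finite factor $1_0\mathcal M1_0$.

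The $C^*$-algebra generated by this representation is separable and prime. By Dixmier's theorem [D], it has a faithful irreducible representation. Faithfulness preserves spectra, so we obtain an irreducible solution with support $E_k$.

Statement 3 is now immediate. Statements 1 and 2 follow by taking direct sums, and from the fact that a nonzero spectral projection survives in some irreducible representation. ∎

**Proof of Corollary 3.** (1) The matrix solutions come from the last assertion of Theorem 4.

For decidability, run two searches in parallel. The first looks for a matrix solution of the required kind. In each dimension this is decidable by real quantifier elimination.

The second enumerates chains, complete or not. This is effective. Subs and real Schur roots are computable by Schofield's recursion (K2). The simple objects of each new category correspond to the extreme rays of (5). A lost stable module has dimension at most $u^+$ or $u^-$.

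The second search stops at a chain with the following property:

- for $\Sigma$: there are no blocks;
- for $W$: some $\ell_{ij}$ vanishes on every block;
- for $W_{\rm irr}$: on every block some $\ell_{ij}$ vanishes.

Such a chain proves non-membership, by Theorem 4(1) and Lemma 15. By Theorem 2, exactly one of the searches terminates.

(2) The hypotheses say that $(\alpha,\varepsilon_v)\le0$ for all $v$. No pair $(0,I_v)$ is a reducer, because $\theta(I_v)=\alpha_v>0$.

A reducer $(X,\tau X)$ would give $\langle\alpha,X\rangle\ge0$ and $\langle X,\alpha\rangle\ge0$, with one inequality strict. Here $\langle X,\alpha\rangle$ equals $-\theta(\tau X)$ for non-projective $X$, and equals $\alpha_v$ for $X=P_v$. This contradicts $(\alpha,X)\le0$.

So the chain of length zero is complete, and its only block vector is $\alpha$. All $\ell_{ij}(\alpha)$ are positive, and Theorem 2 applies. ∎
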